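\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\let\eps=\varepsilon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exact Ramsey numbers of separable graphs,\\ and how many chords a cycle can take}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly the Ramsey number of every large connected bipartite graph of bounded degree that has small separators. This includes grids and all connected bipartite planar graphs of bounded degree. If the colour classes have sizes $a\ge b$, then the Ramsey number is $\max\{a+2b-1,\,2a-2+\kappa\}$, where $\kappa$ is the least size of an independent set that separates the graph into two parts with fewer than $a$ vertices each. We also give an exact formula for nearly bipartite graphs.

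Skokan and Stein showed that a linear number of chords can be added to a cycle without changing its Ramsey number. We prove that the largest possible number is $(1+o(1))n\log_2 n$. The same holds for trees of bounded degree and for the planar graphs above.
\end{abstract}

\section{Introduction}

For a graph $H$, let $r(H)$ be the least $N$ for which no red/blue colouring of $E(K_N)$ avoids a monochromatic copy of $H$. Exact values are known for few families. One of them is the cycles: for $n\ge5$, we have $r(C_n)=3n/2-1$ if $n$ is even and $r(C_n)=2n-1$ if $n$ is odd~\cite{FS,Ros}.

Balister, Lehel and Schelp~\cite{BLS} call $H$ \emph{Ramsey-unsaturated} if some edge can be added to $H$ without changing $r(H)$. They proved this for cycles of length at least five, and conjectured it for all trees on at least five vertices other than stars. Skokan and Stein~\cite{SS} started from the question of when the Ramsey number first increases as chords are added to $C_n$. They showed that it is unchanged by any $cn$ chords that keep the degrees bounded and keep the graph bipartite (for even $n$) or one vertex away from bipartite (for odd $n$).

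This leaves two problems. What is the Ramsey number after $cn$ \emph{arbitrary} chords of bounded degree have been added? And how long can the increase be postponed if the chords are chosen well? We solve both, for a class of graphs much wider than the cycles.

An $n$-vertex graph is \emph{$\beta$-separable} if one can delete at most $\beta n$ vertices so that every remaining component has at most $\beta n$ vertices. Large grids have this property, and so do large graphs in any proper minor-closed class~\cite{AST}. For a connected bipartite graph $H$ with colour classes of sizes $a\ge b$, where $a\ge2$, let $\kappa(H)$ be the least size of an \emph{independent} set $S$ for which there is a partition
\begin{equation}\label{eq:kappa}
V(H)=S\cup P\cup Q\quad\text{with}\quad |P|,|Q|\le a-1\quad\text{and no edge between $P$ and $Q$.}
\end{equation}
The smaller colour class is such a set, so $1\le\kappa(H)\le b$.

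\begin{theorem}\label{thm:bip}
For every $\Delta$ there are $\beta>0$ and $n_0$ such that the following holds. Let $H$ be a connected $\beta$-separable graph on $n\ge n_0$ vertices with $\Delta(H)\le\Delta$. If $H$ is bipartite, with colour classes of sizes $a\ge b$, then
\[
r(H)=\max\{a+2b-1,\ 2a-2+\kappa(H)\}.
\]
If $a\le 3b/2$, then the maximum is $a+2b-1$.
\end{theorem}

For instance, every large $n$-vertex grid has Ramsey number $\lfloor 3n/2\rfloor-1$.

Burr~\cite{Burr74} conjectured the value $\max\{a+2b,2a\}-1$ for trees. For trees of small maximum degree this was proved asymptotically by Haxell, {\L}uczak and Tingley~\cite{HLT}, and exactly by Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}, who allow degrees up to $cn$. Mota, S\'ark\"ozy, Schacht and Taraz~\cite{MSST} proved the asymptotic form of Theorem~\ref{thm:bip}. They assume small bandwidth, which for bounded degrees is equivalent to separability~\cite{BPTW}.

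Theorem~\ref{thm:bip} shows that beyond trees Burr's formula needs a correction. The formula fails for every $2$-connected $H$ with $a\ge2b$. It is off by $\Theta(\sqrt n)$ for a rhombic piece of the triangular lattice with every edge subdivided once.

The lower bound in Theorem~\ref{thm:bip} comes from two colourings. The first is Burr's: take red cliques of orders $a+b-1$ and $b-1$, joined in blue. For the second, take red cliques $X$ and $Y$ of order $a-1$, joined in blue, and a blue clique $Z$ of order $\kappa(H)-1$, joined in red to $X\cup Y$. No blue component contains $H$. A red copy of $H$ would give a partition as in~\eqref{eq:kappa} whose independent set, the preimage of $Z$, is too small.

\medskip

For a graph $H$ with chromatic number $\chi$, let $\sigma(H)$ be the least size of a colour class in a proper $\chi$-colouring of $H$.

\begin{theorem}\label{thm:near}
For every $\Delta$ there are $\beta>0$ and $n_0$ such that the following holds. Let $H$ be a connected $\beta$-separable graph on $n\ge n_0$ vertices with $\Delta(H)\le\Delta$ and chromatic number $\chi\ge3$. If $H$ has a proper $\chi$-colouring in which two classes cover all but at most $\beta n$ vertices, then
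\[
r(H)=(\chi-1)(n-1)+\sigma(H).
\]
\end{theorem}

Here the lower bound is again due to Burr~\cite{Burr81}: take $\chi-1$ red cliques of order $n-1$ and one of order $\sigma(H)-1$, joined in blue.

The two theorems determine $r(C_n\cup D)$ for \emph{every} set $D$ of at most $cn$ chords with bounded degrees. Indeed, $C_n\cup D$ is separable. If $\chi\ge 3$, we can keep a $\chi$-colouring on the ends of the chords and recolour each arc between consecutive ends with colours $1$ and $2$, using colour $3$ at most once.

\begin{corollary}\label{cor:unsat}
If $\beta$ is small enough and $n_0$ is large enough, then all graphs in Theorems~\ref{thm:bip} and~\ref{thm:near} are Ramsey-unsaturated. In particular, the conjecture of Balister, Lehel and Schelp holds for large trees of bounded degree.
\end{corollary}

\begin{proof}
Label each vertex by its class in the given colouring and by its part in a partition attaining $\kappa(H)$ or $\sigma(H)$. There are boundedly many labels. So there are edges $xy$ and $x'y'$ such that $x,x'$ have the same label, $y,y'$ have the same label, and $xy'\notin E(H)$. Adding $xy'$ changes no parameter in the formulas. Now apply the theorems with $\Delta+1$.
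\end{proof}

Let $u(H)$ be the largest number of edges that can be added to $H$, on the same vertex set, without changing its Ramsey number. The theorem of Skokan and Stein gives $u(C_n)\ge cn$. Our last result gives the asymptotic value.

\begin{theorem}\label{thm:log}
For every $\Delta$ and $\xi>0$ there are $\beta>0$ and $n_0$ such that the following holds. Let $H$ be as in Theorem~\ref{thm:bip}, or as in Theorem~\ref{thm:near} with $\chi=3$. Suppose that one can delete at most $\beta n$ vertices from $H$ so that every remaining component has at most $n^\beta$ vertices. Then
\[
(1-\xi)\,n\log_2n\ \le\ u(H)\ \le\ n\log_2n+2n .
\]
\end{theorem}

Thus $u(C_n)=(1+o(1))n\log_2n$ for both parities of $n$. By~\cite{AST}, the same holds for trees, and for connected bipartite planar graphs, of bounded degree. The order of magnitude $n\log n$ for the number of edges of graphs with linear Ramsey number goes back to Burr and Erd\H os~\cite{BE}. An off-diagonal relative of $u$ was studied in~\cite{BEFRS}.

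The upper bound in Theorem~\ref{thm:log} is the usual first moment argument. We have $r(H)\le3n$. If an $n$-vertex graph has $e>n\log_2n+2n$ edges, then a random colouring of $K_{3n}$ contains in expectation at most $(3n)^n2^{1-e}<1$ monochromatic copies of it.

\medskip

Hypotheses of the kind made above are needed. Without separability, $r(H)/n$ can be exponential in $\Delta$~\cite{GRR}. Without a degree condition, Theorem~\ref{thm:bip} fails for double stars~\cite{NSZ}. Without the condition on the colouring, Theorem~\ref{thm:near} fails for squares of paths~\cite{ABS}. We do not settle the conjecture of~\cite{BLS} for trees of unbounded degree, nor the conjecture from the same paper that $r(K_n)>r(K_n-e)$.

Our proof uses a weighted form of {\L}uczak's connected matchings~\cite{Luc}. It is divided into a stability part and an extremal part, as in~\cite{MPY,SS}.

\section{Preliminaries}

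\subsection{Notation and a fact}

We write $|G|$ for the number of vertices of $G$. For vertex sets $U$ and $W$, let $e(U,W)$ be the number of adjacent pairs in $U\times W$. The \emph{density} of $(U,W)$ is $e(U,W)/(|U||W|)$. The pair is \emph{$(\eps,p)$-dense} if $(U',W')$ has density at least $p$ for all $U'\subseteq U$ and $W'\subseteq W$ with $|U'|\ge\eps|U|$ and $|W'|\ge\eps|W|$. The notation $x\ll y$ means that $x$ is sufficiently small in terms of $y$. We omit roundings that do not matter.

The following density increment is well known; see~\cite{KS}.

\begin{fact}\label{fact:dense}
For all $0<\eps<1/4$ and $\gamma>0$ there is $c=c(\eps,\gamma)>0$ with the following property. If $U$ and $W$ are sufficiently large and $(U,W)$ has density at least $\gamma$, then there is an $(\eps,\gamma/2)$-dense pair of subsets $U'\subseteq U$, $W'\subseteq W$ with $|U'|\ge c|U|$ and $|W'|\ge c|W|$.
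\end{fact}

\begin{proof}
Suppose that $(U,W)$ has density $p\ge\gamma$ and is not $(\eps,\gamma/2)$-dense. By averaging, there are subsets of sizes $\lceil\eps|U|\rceil$ and $\lceil\eps|W|\rceil$ with density less than $\gamma/2$. With their complements they cut $(U,W)$ into four pairs, one of which has density at least $p+\eps^2\gamma/2$. Pass to that pair. This can be repeated at most $2/(\eps^2\gamma)$ times.
\end{proof}

\subsection{Regularity}

A pair $(U,W)$ of disjoint sets is \emph{$\eps$-regular} if its density differs by less than $\eps$ from that of every pair of subsets of sizes at least $\eps|U|$ and $\eps|W|$. In a $2$-coloured complete graph, a pair is $\eps$-regular in red exactly when it is $\eps$-regular in blue.

\begin{theorem}[Szemer\'edi~\cite{Sze}; see also~\cite{KS}]\label{thm:reg}
For every $\eps>0$ there is $k_1$ such that every sufficiently large graph $G$ has disjoint vertex sets $V_1,\dots,V_k$ of equal size, with $1/\eps\le k\le k_1$, that cover all but $\eps|G|$ vertices and are such that each $V_i$ lies in at most $\eps k$ pairs $(V_i,V_j)$ that are not $\eps$-regular.
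\end{theorem}

\subsection{Embedding small pieces}

We start with the greedy embedding of Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST}. Given $\Delta\ge2$ and $0<\gamma\le1/20$, put
\[
\eps_0:=(\gamma/2)^\Delta/(\Delta+2).
\]
If $\varphi$ is a partial embedding of a graph and $y$ is not yet embedded, then a \emph{candidate} for $y$ is a vertex adjacent to the images of all embedded neighbours of $y$.

\begin{lemma}\label{lem:greedy}
Let $F$ be a graph with $\Delta(F)\le\Delta$, and let $Z\subseteq V(F)$. For each $x\in V(F)$ let $C_x$ be a set of at least $|F|/\eps_0$ vertices of a graph $G$. Suppose that $(C_x,C_y)$ is $(\eps_0,\gamma/2)$-dense for every edge $xy$ of $F$ that is not contained in $Z$. Then $F-Z$ has an embedding in $G$ that maps each $x$ into $C_x$ and leaves at least $(\gamma/2)^\Delta|C_y|$ candidates in $C_y$ for each $y\in Z$.
\end{lemma}

\begin{proof}
Embed one vertex at a time, maintaining that a vertex $y$ with $j$ embedded neighbours has at least $(\gamma/2)^j|C_y|$ candidates in $C_y$. When we embed $x$, each unembedded neighbour of $x$ rules out fewer than $\eps_0|C_x|$ choices, and at most $\eps_0|C_x|$ vertices are occupied. There are at least $(\Delta+2)\eps_0|C_x|$ candidates for $x$, so one of them can be used.
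\end{proof}

The next lemma is the source of the term $\log_2 n$ in Theorem~\ref{thm:log}. Its proof applies dependent random choice (see~\cite{FoxSud}) to both sides of a pair independently.

\begin{lemma}\label{lem:hubs}
There is $\rho=\rho(\Delta,\gamma)\in(0,(\gamma/2)^\Delta]$ such that the following holds for all $0<\eta\le1/20$, $0<\beta<\eta^2$ and $\zeta>0$, and all sufficiently large $n$. Put $t:=\lfloor(1-\eta)\log_2n\rfloor$.

Let $F$ be a bipartite graph with classes $A,B$ and at most $2n^\beta$ vertices. Let $T$ be an independent set with $t$ vertices in each class such that $\Delta(F-T)\le\Delta$. Let $Z\subseteq V(F)\setminus T$ have no neighbour in $T$.

Let $U,W,U',W'$ be sets of at least $\zeta n$ vertices of a graph $G$, with $U\cap W=\emptyset$. Suppose that each vertex of $U$ has at least $(\frac12-\frac\eta4)|W|$ neighbours in $W$ and at least $\gamma|W'|$ in $W'$. Suppose likewise that each vertex of $W$ has at least $(\frac12-\frac\eta4)|U|$ neighbours in $U$ and at least $\gamma|U'|$ in $U'$.

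Then $F-Z$ has an embedding that maps $A\setminus Z$ into $U$ and $B\setminus Z$ into $W$, and leaves at least $\rho|U'|$ candidates in $U'$ for each vertex of $Z\cap A$ and at least $\rho|W'|$ candidates in $W'$ for each vertex of $Z\cap B$.
\end{lemma}

\begin{proof}
Put $q:=(\frac12-\frac\eta3)^t$. Since $\frac12-\frac\eta3\ge2^{-1-\eta}$, we have $qn\ge n^{\eta^2}$.

Choose a $t$-subset $T_W$ of $W$ uniformly at random. Each $u\in U$ is adjacent to all of $T_W$ with some probability $q_u\ge q$. If this happens, we put $u$ into a set $U_1$ with probability $q/q_u$. Thus each $u\in U$ lies in $U_1$ with probability exactly $q$. Independently, choose $T_U\subseteq U$ and $W_1\subseteq W$ in the same way. Then
\[
\mathbb E\,e(U_1,W_1)=q^2e(U,W)\ge0.4\,q^2|U||W|.
\]
Consider the three events that $|U_1|<q|U|/10$, that $|W_1|<q|W|/10$, and that $(U_1,W_1)$ has density less than $1/10$. Each contributes at most $0.1\,q^2|U||W|$ to this expectation, so we can fix an outcome in which none occurs. Remove the vertices of $T_U\cup T_W$ from $U_1\cup W_1$. The density remains at least $\gamma$.

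Let $c:=c(\eps_0,\gamma)$. By Fact~\ref{fact:dense}, the pair $(U_1,W_1)$ contains a $(c\eps_0,\gamma/2)$-dense pair $(U_2,W_2)$ with $|U_2|,|W_2|=\Omega(n^{\eta^2})$. The pairs $(U_2,W')$ and $(W_2,U')$ have density at least $\gamma$. Hence they contain $(\eps_0,\gamma/2)$-dense pairs $(U_3,W'')$ and $(W_3,U'')$, in which each set has relative size at least $c$. The pair $(U_3,W_3)$ is then $(\eps_0,\gamma/2)$-dense as well.

Apply Lemma~\ref{lem:greedy} to $F-T$, using the sets $U_3,W_3$ for the vertices outside $Z$ and the sets $U'',W''$ for those in $Z$. This is possible because $\beta<\eta^2$. Finally, map $T\cap A$ onto $T_U$ and $T\cap B$ onto $T_W$. The lemma holds with $\rho:=c(\gamma/2)^\Delta$.
\end{proof}

\section{The proof of the main theorems}

\subsection{Fixing the parameters}

We prove Theorems~\ref{thm:bip}, \ref{thm:near} and~\ref{thm:log} together. Assume that $\Delta\ge2$, and choose
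\[
1/n\ll\beta\ll1/k_1\ll\eps\ll\gamma\ll\mu\ll\delta\ll\eta\ll1/\Delta ,
\]
where $k_1$ comes from Theorem~\ref{thm:reg}. For Theorem~\ref{thm:log} we also take $\eta\le\xi/3$.

Let $\chi\le\Delta+1$ be the chromatic number of $H$. Fix a proper $\chi$-colouring with two classes $A$ and $B$, of sizes $a\ge b$, such that $C:=V(H)\setminus(A\cup B)$ has at most $\beta n$ vertices. If $\chi\ge3$, then $\sigma(H)\le\beta n$. So if $\chi=3$, we may and do choose the colouring with $|C|=\sigma(H)$. As $H$ is connected, every independent set misses at least $n/(\Delta+1)$ vertices. In particular, $b\ge n/(2\Delta)$. Put
\[
N:=\begin{cases}
a+2b-1&\text{if $\chi=2$ and $a\le3b/2$,}\\
\max\{a+2b-1,\,2a-2+\kappa(H)\}&\text{if $\chi=2$ and $a>3b/2$,}\\
(\chi-1)(n-1)+\sigma(H)&\text{if $\chi\ge3$.}
\end{cases}
\]

We shall define a graph $H^+\supseteq H$ on the same vertex set. For Theorems~\ref{thm:bip} and~\ref{thm:near} it is $H$ itself. For Theorem~\ref{thm:log} it has at least $(1-3\eta)n\log_2n$ further edges. In view of the lower bounds in the introduction, it suffices to find a monochromatic copy of $H^+$ in every $2$-colouring of $K_N$.

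\subsection{Preparing $H$}

Let $S_1$ be a set of at most $\beta n$ vertices whose deletion leaves components of order at most $\beta n$. For Theorem~\ref{thm:log} we require order at most $n^\beta$.

Suppose that $\chi=2$ and $a>3b/2$. Replacing the vertices of $S_1\cap B$ by their neighbours gives an independent set of size at most $\Delta\beta n$. Its deletion also leaves components of order at most $\beta n$. These can be split into two groups, each with at most $n/2+\beta n\le a-1$ vertices. Hence $\kappa(H)\le\Delta\beta n$. In this case, fix $S,P,Q$ as in~\eqref{eq:kappa} with $|S|=\kappa(H)$ and $|P|\ge|Q|$.

In the other cases put $P:=V(H)$ and $Q:=\emptyset$. If $\chi=2$, put $S:=\emptyset$. If $\chi\ge3$, let $S$ be a class of size $\sigma(H)$ in some proper $\chi$-colouring, taking $S=C$ when $\chi=3$.

Put $S_0:=S_1\cup C\cup S$ and $L:=2k_1+3$. The \emph{depth} of a vertex is its distance in $H$ from $S_0$, a set that we may assume to be non-empty. Since $\beta\ll1/k_1$,
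\begin{equation}\label{eq:depth}
\text{at most $\sqrt\beta\,n$ vertices have depth at most $L+2$.}
\end{equation}

We now divide $V(H)\setminus S_0$ into \emph{blocks}. Each block is a union of components of $H-S_0$ and lies within $P$ or within $Q$. The \emph{core} of a block consists of its vertices of depth greater than $L$, and its \emph{boundary} consists of those of depth exactly $L$. All neighbours of the core lie in the core or the boundary. Some blocks will be \emph{chosen}, in such a way that for a certain $\theta\le1-\eta$,
\begin{equation}\label{eq:chosen}
\text{each $D\in\{V(H),A,B,P\}$ has $\theta|D|\pm\sqrt\beta\,n$ vertices in chosen blocks.}
\end{equation}

For Theorems~\ref{thm:bip} and~\ref{thm:near}, the blocks are the components of $H-S_0$, none is chosen, $\theta:=0$, and $H^+:=H$.

For Theorem~\ref{thm:log}, form blocks of order at most $2n^\beta$, all but at most two of which have order at least $n^\beta$. Choose each block independently with probability $\theta:=1-\eta$. By Chebyshev's inequality we can fix an outcome that satisfies~\eqref{eq:chosen}.

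Call a chosen block \emph{heavy} if it has at least $n^\beta$ vertices and at least half of them have depth greater than $L+2$. Each such vertex has a neighbour of depth greater than $L+1$ in the other colour class. So a heavy block has at least $n^\beta/(4\Delta)$ vertices of depth greater than $L+1$ in each of $A$ and $B$. Among them pick an independent set $T$ with $t:=\lfloor(1-\eta)\log_2n\rfloor$ vertices in each class. Join each vertex of $T$ to all vertices of the core that lie in the other class and not in $T$. Doing this in every heavy block gives $H^+$.

By~\eqref{eq:depth} and~\eqref{eq:chosen}, at least $(1-\eta-5\sqrt\beta)n$ vertices lie in cores of heavy blocks but in no set $T$. So the number of new edges is at least
\[
(1-\eta-5\sqrt\beta)\,nt-\Delta n\ \ge\ (1-3\eta)\,n\log_2n .
\]

\subsection{Applying regularity}

Fix a $2$-colouring of $K_N$, and apply Theorem~\ref{thm:reg} to the red graph. This gives clusters $V_1,\dots,V_k$, each of size $m$ say. Let $R$ be the graph on $\{1,\dots,k\}$ whose edges are the $\eps$-regular pairs. Each vertex of $R$ has at most $2\eps k$ non-neighbours, counting itself.

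An edge of $R$ is \emph{red} if its pair has red density at least $\gamma$, and likewise for blue. An edge may have both colours. We also fix for each edge one \emph{main colour}, in which its pair has density at least $1/2$.

An \emph{arc} is an edge of $R$ with a direction. A \emph{tiling} in a given colour is a non-negative weighting $w$ of the arcs of that colour such that
\[
a\sum_jw(i,j)+b\sum_jw(j,i)\le m\qquad\text{for every }i\in V(R).
\]
Its \emph{value} is the total weight. One should think of $w(i,j)$ as the proportion of $H$ to be embedded with $A$ in $V_i$ and $B$ in $V_j$. A tiling is \emph{good} if the following hold.
\begin{enumerate}[(G1)]
\item Its value is at least $1+\gamma$.
\item The arcs for which its colour is not the main colour have total weight at most $\eta$.
\item Its support lies in one component of that colour. If $\chi\ge3$, this component contains $K_\chi$. If the component is bipartite, all arcs of the support start in the same class.
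\end{enumerate}

\subsection{If there is a good tiling}

Let $w$ be a good tiling, say red, scaled down to value $1$.

\paragraph{Assigning the blocks.}
By (G2) we can write $w=\theta w'+(1-\theta)w''$, where $w'$ and $w''$ are probability distributions on the support of $w$, and $w'$ uses only arcs whose main colour is red. Independently assign an arc to each block, according to $w'$ if the block is chosen and to $w''$ otherwise. If a block receives $(i,j)$, send the vertices of its core and boundary to $i$ if they are in $A$, and to $j$ if they are in $B$.

By~\eqref{eq:chosen}, the expected number of vertices sent to $i$ is at most $m/(1+\gamma)+4\sqrt\beta\,n$. The variance is at most $2\beta n^2$. Since $\beta\ll1/k_1$, we can fix an assignment in which each $i$ receives at most $(1-\gamma/2)m$ vertices.

\paragraph{Extending to a homomorphism.}
We extend this map to a homomorphism from $H^+$ to the red graph of $R$. If $\chi=2$, let $(z_0,z_1)$ be an arc of the support. If $\chi\ge3$, let $z_0,z_1$ be two vertices of the $K_\chi$ in (G3), and send the $\chi-2$ colour classes in $C$ to its other vertices.

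For $x\in A$, let $h(x)$ be the largest even number not exceeding the depth of $x$. For $x\in B$, let $h(x)$ be the largest such odd number, except that $h(x):=1$ at depth $0$. Then $|h(x)-h(y)|=1$ for every edge $xy$ of $H-C$. Moreover, $h\le1$ on the vertices of depth at most $1$.

Send each $x\in S_0\setminus C$ to $z_{h(x)}$. For a block with arc $(i,j)$, condition (G3) gives a red walk $z_0,z_1,z_2,\dots$ that reaches $i$ after an even number of steps, at most $2k+2$. Let the walk alternate between $i$ and $j$ from then on, and send each vertex $x$ of the block to $z_{h(x)}$. By the choice of $L$, this agrees with the assignment above. It is a homomorphism, since all the walks begin with $z_0,z_1$, and all new edges of $H^+$ join $A$ to $B$ within a core.

\paragraph{Embedding.}
Reserve a set $V_i'\subseteq V_i$ of size $\gamma m/4$ in each cluster. We embed the cores one after another outside the reserved sets. At all times, at least $\gamma m/4$ vertices of each $V_i\setminus V_i'$ are unused.

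Consider a block with arc $(i,j)$. Let $F$ be the subgraph of $H^+$ induced by its core and its boundary $Z$. Let $U$ and $W$ be the unused parts of $V_i\setminus V_i'$ and $V_j\setminus V_j'$.

If the block is not heavy, apply Lemma~\ref{lem:greedy}, using $U,W$ for the core and $V_i',V_j'$ for the boundary. The required pairs are dense by regularity.

If the block is heavy, then $(V_i,V_j)$ has red density at least $1/2$. By regularity, after discarding at most $2\eps m$ vertices from each of $U$ and $W$, the degree conditions of Lemma~\ref{lem:hubs} hold with $U':=V_i'$ and $W':=V_j'$. We apply that lemma.

In both cases the core is embedded, and each boundary vertex has at least $\rho\gamma m/4$ candidates in the reserved part of its cluster. Other cores do not affect these candidates.

It remains to embed the at most $\sqrt\beta\,n$ vertices of depth at most $L$. For such a vertex $x$, let $C_x$ be its set of candidates in the reserved part of its cluster. We have $|C_x|\ge\rho\gamma m/4$, and $\rho$ depends only on $\Delta$ and $\gamma$. As $\eps\ll\gamma$, the pair $(C_x,C_y)$ is $(\eps_0,\gamma/2)$-dense for every edge $xy$. So Lemma~\ref{lem:greedy}, with $Z=\emptyset$, completes a red copy of $H^+$.

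\subsection{If there is no good tiling}

In this section, constants in $O(\cdot)$ depend only on $\Delta$. We write $x\lesssim y$ for $x\le y+O(\gamma n)$, and $x\approx y$ if $x\lesssim y\lesssim x$. For $X\subseteq V(R)$ put $\|X\|:=m|X|$. Note that $n\approx a+b$ and $\|V(R)\|\approx N\gtrsim n+b$. If $\chi=2$, then also $N\gtrsim2a$.

\begin{lemma}\label{lem:stab}
Suppose that there is no good tiling. After possibly exchanging the colours, there are disjoint sets $X_1,\dots,X_p\subseteq V(R)$ with $\sum_i\|X_i\|\approx N$ for which one of the following holds.
\begin{enumerate}[\rm(I)]
\item $\chi=2$, $p=2$, $\|X_1\|\approx n$ and $\|X_2\|\approx b$.
\item $\chi=2$, $p=2$, $a\gtrsim2b$ and $\|X_1\|\approx\|X_2\|\approx a$.
\item $\chi\ge3$, $p=\chi-1$ and $\|X_i\|\approx n$ for all $i$.
\end{enumerate}
Moreover, no red edge joins two of the sets, and no set contains a blue edge, except possibly $X_2$ in {\rm(I)}.
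\end{lemma}

\begin{proof}
Giving equal weights to the arcs in question yields two kinds of tilings.
\begin{enumerate}[(T1)]
\item If all edges of $R$ within $X$ have the same main colour, they carry a tiling of value at least $\|X\|/n-O(\gamma)$.
\item If all edges of $R$ between disjoint sets $X$ and $Y$ have the same main colour, the arcs from $X$ to $Y$ carry a tiling of value at least $\min\{\|X\|/a,\|Y\|/b\}-O(\gamma)$.
\end{enumerate}

\noindent\textbf{Claim.} \emph{Let $\chi=2$ and $N\approx n+b$, and let $X,Y$ be disjoint with $\|X\|\approx n$ and $\|Y\|\approx b$. Suppose that all edges within $X$ have the same main colour, or that all edges between $X$ and $Y$ do. Then the lemma holds with {\rm(I)}.}

\smallskip
Suppose first that the main colour within $X$ is red. Let $M$ be a red matching between $X$ and $Y$ with $\lambda\gamma n/m$ edges, where $\lambda=\lambda(\Delta)$ is large. Give both arcs of each edge of $M$ weight $m/(a+b)$, and use (T1) on $X\setminus V(M)$. The value is at least $1+\lambda\gamma-O(\gamma)$, where the last term does not depend on $\lambda$. This tiling is good. So there is no such matching, and deleting the vertices of a maximal one removes all red edges between $X$ and $Y$.

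Suppose next that the main colour between $X$ and $Y$ is blue, and let $M$ be a blue matching of the same size within $X$. Then the blue graph on $X\cup Y$ is connected and not bipartite. Weight $M$ as before, and use (T2) from $X\setminus V(M)$ to $Y$. The value is at least $1+2\lambda\gamma-O(\gamma)$, so this tiling is good too. Hence deleting $O(\gamma n/m)$ vertices removes all blue edges within $X$.

Each of these two steps produces the hypothesis of the other. So we can carry out both, which proves the claim.

\smallskip
Now colour each edge of $R$ with its main colour only, and let $K$ be a largest monochromatic component, say blue. It has at least $k/3$ vertices. If more than $4\eps k$ vertices lay outside $K$, then the red edges leaving $K$ would form a connected spanning graph. Hence $\|K\|\approx N$. There are three cases.

\paragraph{Case 1: $\chi=2$ and $K$ is not bipartite, or $\chi\ge3$ and $K$ contains $K_\chi$.}
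Every tiling on the arcs of $K$ has value less than $1+\gamma$. By linear programming duality there are $y_i\ge0$, for $i\in K$, such that
\[
m\sum_iy_i\lesssim n\qquad\text{and}\qquad ay_i+by_j\ge a+b\ \text{ for every arc $(i,j)$ of $K$.}
\]
Choose $\tau\in(0,1)$ uniformly at random. Put
\[
I:=\{i:y_i<1-\tau\},\qquad D:=\{i:y_i>1+a\tau/b\},\qquad J:=V(K)\setminus(I\cup D).
\]
All neighbours of $I$ in $K$ lie in $D$. Charge a vertex $0$ if it lies in $I$, $1$ if it lies in $J$, and $1+a/b$ if it lies in $D$. The expected charge of $i$ is at most $y_i$. So for some $\tau$ we have $\|J\|+(n/b)\|D\|\lesssim n$, and therefore
\begin{equation}\label{eq:IJ}
\|I\|\gtrsim N-n+\|D\|\qquad\text{and}\qquad\|I\|+\|J\|\gtrsim N-b+(b/n)\|J\|.
\end{equation}

All edges of $R$ within $I$ or between $I$ and $J$ have main colour red. As $\|I\|\gtrsim b$, they form a connected graph that contains $K_{\Delta+1}$. Put $s:=\min\{\|J\|/a,\|I\|/b\}$, and take $J'\subseteq J$ and $I'\subseteq I$ with $\|J'\|\approx sa$ and $\|I'\|\approx sb$. Use (T2) from $J'$ to $I'$, and (T1) on $I\setminus I'$. The resulting tiling has value at least
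\[
\min\{\|I\|/b,\ (\|I\|+\|J\|)/n\}-O(\gamma).
\]
Hence $\|I\|\lesssim b$ or $\|I\|+\|J\|\lesssim n$. Either way, \eqref{eq:IJ} gives $N\approx n+b$, which forces $\chi=2$. In the first case $\|I\|\approx b$ and $\|J\|\approx n$, and the claim applies to $(X,Y)=(J,I)$. In the second case $\|I\|\approx n$ and $\|D\|\approx b$, and the claim applies to $(X,Y)=(I,D)$.

\paragraph{Case 2: $\chi=2$ and $K$ is bipartite.}
Let $X,Y$ be the classes of $K$, with $|X|\ge|Y|$. The main colour within each class is red, so $\|X\|\lesssim n$ by (T1). By (T2) we have $\|Y\|\lesssim b$ or $\|X\|\lesssim a$. If $\|Y\|\lesssim b$, then the claim applies.

If $\|X\|\lesssim a$, then $N\lesssim2a$. It follows that $\|X\|\approx\|Y\|\approx a$ and $a\gtrsim2b$. A red edge between $X$ and $Y$ would allow us to use (T1) on both sets. A blue edge within $X$ or $Y$ would make the blue component non-bipartite, and allow us to give equal weights to all arcs of $K$ in both directions. Each of these tilings would have value at least $2a/n-O(\gamma)\ge4/3-O(\gamma)$ and be good. So the lemma holds with (II).

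\paragraph{Case 3: $\chi\ge3$ and $K$ does not contain $K_\chi$.}
Every set of more than $2\eps k\cdot r(K_\chi)$ vertices of $K$ contains a clique of $R$ of order $r(K_\chi)$. It therefore contains a $K_\chi$ whose main colour is red. So disjoint cliques of this kind cover all but $O(\eps k)$ vertices of $R$.

Let $X_1,X_2,\dots$ be the components of the graph formed by \emph{all} red edges between covered vertices, in decreasing order of size. The cliques in $X_i$ carry a tiling of value $\|X_i\|/(a+b)$, so $\|X_i\|\lesssim n$.

No $\chi$ vertices from distinct components form a clique of $R$, since this clique would lie in $K$. Trying to choose such vertices greedily shows that $X_1,\dots,X_{\chi-1}$ contain all but $O(\eps k)$ vertices. As $N\approx(\chi-1)n$, we get $\|X_i\|\approx n$ for all $i<\chi$.

A blue edge within one of these sets would extend to a blue $K_\chi$, using one vertex from each of the others. Then (T2) from $X_1$ to $X_2$ would give a good tiling, of value at least $n/a-O(\gamma)$. So the lemma holds with (III).
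\end{proof}

We return to $K_N$. Replace each $X_i$ by the union of its clusters. Call an edge \emph{wrong} if it is red and joins two of these sets, or if it is blue and lies within one of them other than $X_2$ in (I). There are $O(\gamma n^2)$ wrong edges. Delete from the sets all vertices that lie in more than $\mu n$ wrong edges, and keep the names $X_i$. Since $\gamma\ll\mu$, we now have the following.
\begin{itemize}
\item The sets $X_i$ cover all but at most $\mu n$ vertices.
\item Each $|X_i|$ is within $\mu n$ of the value given in Lemma~\ref{lem:stab}.
\item Each vertex of these sets lies in at most $\mu n$ wrong edges.
\end{itemize}

\subsection{The extremal colourings}

All remaining embeddings come from one lemma. It allows one part of $H$ to fill its host set completely, including a few exceptional vertices.

\begin{lemma}\label{lem:finish}
Let $S',P_1,\dots,P_q$ be a partition of $V(H)$, where $S'\in\{\emptyset,S\}$ and $q\le\Delta$. Suppose that $P_1$ has at least $\eta n/(3\Delta)$ vertices outside the chosen blocks. Suppose also that each of the two colour classes of each heavy core lies within a single part.

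Let $Y_1,\dots,Y_q$ be disjoint vertex sets of a graph $G$, let $E\subseteq Y_1$ have at most $\mu n$ vertices, and let $\varphi$ map $S'$ injectively to $V(G)\setminus\bigcup_i Y_i$. Assume the following.
\begin{enumerate}[\rm(a)]
\item $|Y_1|\ge|P_1|$, and $|Y_i|\ge|P_i|+n/(20\Delta)$ for $i\ge2$.
\item If $H^+$ has an edge between $P_i$ and $P_j$, where possibly $i=j$, then each vertex of $Y_i\setminus E$ is adjacent to all but at most $2\delta n$ vertices of $Y_j$. The same is true of $\varphi(x)$ whenever $x\in S'$ has a neighbour in $P_j$.
\item If $E\ne\emptyset$, then $S'=\emptyset$, all neighbours of vertices of $P_1$ lie in a single part $P_j$, and each vertex of $E$ has at least $\delta n$ neighbours in $Y_j\setminus E$.
\end{enumerate}
Then $G$ contains $H^+$.
\end{lemma}

\begin{proof}
Discard vertices of $Y_1$, those of $E$ first, until $|Y_1|=|P_1|$. This preserves the hypotheses. By~\eqref{eq:depth}, we can greedily pick a set $M\subseteq P_1$ of $3\eta^2n$ vertices that lie outside the chosen blocks, have depth at least $2$, and are pairwise at distance at least $4$ in $H$. Their neighbourhoods are disjoint and avoid $S_0$, and the union of these neighbourhoods is independent.

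We extend $\varphi$, mapping each $P_i$ into $Y_i$. First map $|E|$ vertices of $M$ onto $E$, and embed their at most $\Delta\mu n$ neighbours greedily, using (c). The rest of $M$, a set $M'$ of at least $2\eta^2n$ vertices, is kept for the end. Until then, each $Y_i$ has at least $2\eta^2n$ unused vertices, and none of them is in $E$.

Next embed the heavy cores one after another. They have no embedded neighbours. For each core take disjoint sets $U,W$ of $\eta^2n$ unused vertices from the appropriate sets $Y_i$. By (b), Lemma~\ref{lem:hubs} applies with $U':=U$, $W':=W$ and $Z:=\emptyset$.

Then embed all other vertices outside $M'$ greedily. Each has at most $\Delta$ neighbours in $H^+$, and none of these is mapped to $E$. So (b) rules out at most $2\Delta\delta n<2\eta^2n$ choices.

Finally, the set $Y'$ of unused vertices of $Y_1$ has size $|M'|$. Join $x\in M'$ to $y\in Y'$ if $y$ is a candidate for $x$. By (b) and the disjointness of the neighbourhoods, each vertex of this bipartite graph misses at most $2\Delta\delta n\le|M'|/2$ vertices of the other side. By Hall's theorem there is a perfect matching, and it completes the embedding.
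\end{proof}

In each application below, the hypotheses on the partition follow from~\eqref{eq:chosen} and the construction of the blocks. Unless we say otherwise, $S'=E=\emptyset$.

For (I) and (II), let $X_i^+$ be the set of vertices with fewer than $\delta n$ blue neighbours in $X_i$. In (I) we only use $i=1$. The set $X_i^+$ contains $X_i$ and is disjoint from $X_{3-i}$, so $|X_i^+\setminus X_i|\le\mu n$. Hence each vertex of $X_i^+$ is joined in red to all but at most $2\delta n$ vertices of $X_i^+$.

\subsubsection{Case (I)}

If $|X_1^+|\ge n$, then Lemma~\ref{lem:finish} with $P_1:=V(H)$ and $Y_1:=X_1^+$ gives a red $H^+$.

Otherwise the complement $Y_1$ of $X_1^+$ has at least $N-(n-1)\ge b$ vertices. Each of them has at least $\delta n$ blue neighbours in $X_1$. Now Lemma~\ref{lem:finish} gives a blue $H^+$, with $P_1:=B$, $E:=Y_1\setminus X_2$, $P_2:=A$ and $Y_2:=X_1$.

\subsubsection{Case (II)}

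Here $a>3b/2$, so $N\ge2a-2+\kappa(H)$, and $S,P,Q$ satisfy~\eqref{eq:kappa}.

Suppose that for some $i$ the complement $Y_1$ of $X_i^+$ has at least $a$ vertices. Then Lemma~\ref{lem:finish} gives a blue $H^+$, with $P_1:=A$, $E:=Y_1\setminus X_{3-i}$, $P_2:=B$ and $Y_2:=X_i$.

Otherwise both complements have at most $a-1$ vertices, and so
\[
|X_1^+|\ge a-1+\kappa(H)\qquad\text{and}\qquad|X_1^+\cap X_2^+|\ge\kappa(H).
\]
Let $\varphi$ map $S':=S$ injectively into $X_1^+\cap X_2^+$. As $S$ is independent, the colours within this intersection do not matter. Put
\[
P_1:=P,\qquad Y_1:=X_1^+\setminus\varphi(S),\qquad P_2:=Q,\qquad Y_2:=X_2 .
\]
Condition (a) holds because $|P|\le a-1\le|Y_1|$, while $|Q|\le n/2$ and $|X_2|\ge(3/5-\mu)n$. Lemma~\ref{lem:finish} gives a red $H^+$.

\subsubsection{Case (III)}

Let $X_i^*$ be the set of vertices with at least $\delta n$ red neighbours in $X_i$. It contains $X_i$ and avoids the other sets $X_j$. If $|X_i^*|\ge n$ for some $i$, then Lemma~\ref{lem:finish} gives a red $H^+$, with $P_1:=V(H)$, $Y_1:=X_i^*$ and $E:=X_i^*\setminus X_i$.

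Otherwise at least $N-(\chi-1)(n-1)=\sigma(H)$ vertices lie in no set $X_i^*$. Each of them is joined in blue to all but fewer than $\delta n$ vertices of every $X_i$. Let $\varphi$ map $S':=S$ injectively to these vertices.

Let $P_1,\dots,P_{\chi-1}$ be the other classes of the colouring from which $S$ was taken, the largest first. If $\chi=3$, they are $A$ and $B$. If $\chi>3$, then no block is chosen. Each class misses at least $n/(\Delta+1)$ vertices of $H$, so (a) holds with $Y_i:=X_i$. Lemma~\ref{lem:finish} gives a blue $H^+$.

\medskip

Thus every $2$-colouring of $K_N$ contains a monochromatic $H^+$. This proves Theorems~\ref{thm:bip}, \ref{thm:near} and~\ref{thm:log}.\qed

\end{document}
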